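\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{notation}[thm]{Notation}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Names}{\mathcal{N}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bv}[1]{[\![\, #1 \,]\!]}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\GMP}{\textsf{GMP}}
\newcommand{\IGMP}{\textsf{IGMP}}
\newcommand{\MM}{\textsf{MM}}
\newcommand{\PFA}{\textsf{PFA}}
\newcommand{\MA}{\textsf{MA}}

\begin{document}

\title{Martin's Maximum, Guessing Models, and the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
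We prove that Martin's maximum implies that the guessing model principle
$\GMP$ holds in every c.c.c.\ forcing extension.
In particular, the tree property at $\omega_2$ can be indestructible by
c.c.c.\ forcing.
It follows that the principle $\IGMP$ of Cox and Krueger is consistent with
the continuum having any value of uncountable cofinality above $\omega_1$,
and with Martin's axiom together with any such value which is regular.
\end{abstract}

\maketitle

Viale and Weiss \cite{vialeweiss} isolated the notion of an
$\omega_1$-guessing model, and derived from $\PFA$ the principle $\GMP$,
according to which there are stationarily many such models.
Cox and Krueger \cite{ck} strengthened $\GMP$ to a principle $\IGMP$, by
requiring that the models remain guessing in all generic extensions
with the same $\omega_1$.
Their main theorem is that $\IGMP$ is consistent with $2^\omega$ having any
value of cofinality at least $\omega_2$.
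Its proof rests on an analysis of the quotients of one particular iteration,
and leaves two natural cases untouched.
The first is $\cf(2^\omega) = \omega_1$, which is possible under $\GMP$
\cite{ckq}.
This case was taken up by Lambie-Hanson and Stejskalov\'a \cite{ls1}, who
showed that it is compatible with an indestructible form of the nonexistence
of weak Kurepa trees.
The second is Martin's axiom with $2^\omega > \omega_2$.

Behind both cases lies the problem of whether $\GMP$, or even the tree
property at $\omega_2$, can survive all c.c.c.\ forcing.
In Mitchell's model, the tree property is preserved by c.c.c.\ posets of
size $\omega_1$ (Unger \cite{unger}; see \cite{ls2} for $\GMP$), and by
c.c.c.\ posets which belong to the Cohen submodel
(Honzik and Stejskalov\'a \cite{hs}).
Honzik, Lambie-Hanson, and Stejskalov\'a \cite{hls} proved that adding Cohen
reals always preserves $\GMP$.
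The nonexistence of Kurepa trees can be made indestructible by all
c.c.c.\ posets (Jensen and Schlechta \cite{js}), and a preprint of
Mohammadpour \cite{mohammadpour} does the same for weak Kurepa trees.
In the other direction, Lambie-Hanson and Stejskalov\'a \cite{ls2} recently
found a model in which a Suslin tree destroys $\GMP$.
They record as open the question of whether the tree property at $\omega_2$
can be preserved by every c.c.c.\ poset.

Our main result is that Martin's maximum ($\MM$) implies that
\emph{every} c.c.c.\ poset forces $\GMP$ (Theorem \ref{main}).
This answers the question just mentioned.
It also extends the theorem of Cox and Krueger to the whole possible range:
$\IGMP$ is consistent with $2^\omega$ being any cardinal above $\omega_1$ of
uncountable cofinality, and $\IGMP + \MA$ is consistent with $2^\omega$ being
any regular cardinal above $\omega_1$ (Theorem \ref{continuum}).
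The large cardinal assumption is the same as theirs, one supercompact
cardinal.
By \cite{ls2}, the hypothesis $\MM$ in the main result cannot be weakened
to $\GMP$. We have not been able to decide whether it can be weakened to $\PFA$.

\bigskip

Section 1 fixes notation and states the results which we quote.
In Sections 2--4, we use stationary reflection to produce countable models
which we call good.
Building a perfect tree of end extensions is an idea which appears in the work
of Torres-P\'erez and Wu \cite{tw} on the tree property, and reflection was
applied to two-cardinal tree properties by Sakai and Veli\v ckovi\'c
\cite{sv}.
The additional point here is that the models lie in the ground model but
have to control sets in a c.c.c.\ extension.

In Section 5, we force a chain of good models.
The construction is in the spirit of Moore's mapping reflection principle
\cite{moore}, which Strullu \cite{strullu} applied to tree properties, and of
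the strong measuring principle of Asper\'o and Krueger \cite{ak}.
In Section 6, we use the open coloring axiom to show that the union of this
chain is guessing in the c.c.c.\ extension.
Section 7 contains the applications to $\IGMP$.

\section{Preliminaries}

We assume familiarity with proper forcing and Boolean-valued models, as in
\cite{jech}.
We write $P_\kappa(X)$ for the collection of subsets of $X$ of size less than
$\kappa$.
A \emph{continuous $\in$-chain} is a sequence
$\langle N_\xi : \xi < \omega_1 \rangle$ of countable elementary substructures
of some $H(\theta)$ such that $N_\xi \in N_{\xi+1}$ for all $\xi$, and
$N_\nu = \bigcup_{\xi < \nu} N_\xi$ for all limit $\nu$.

Let $d \subseteq N$.
Then $d$ is \emph{countably approximated by $N$} if $d \cap a \in N$ whenever
$a \in N$ is countable in $N$, and $d$ is \emph{$N$-guessed} if
$d = e \cap N$ for some $e \in N$.
The set $N$ is \emph{$\omega_1$-guessing} if every bounded subset of
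$N \cap On$ which is countably approximated by $N$ is $N$-guessed.
It is \emph{indestructibly $\omega_1$-guessing} if this is true in every
generic extension which preserves $\omega_1$.
It is \emph{internally unbounded} if each of its countable subsets is
included in one of its countable members.

The principles $\GMP$ and $\IGMP$ say, respectively, that the
$\omega_1$-guessing sets and the indestructibly $\omega_1$-guessing sets are
stationary in $P_{\omega_2}(H(\theta))$ for every cardinal
$\theta \ge \omega_2$.
It suffices to check either one for all sufficiently large regular $\theta$
\cite[Sections 2 and 3]{ck}.
We call a tree \emph{special} if it is a countable union of antichains.

\begin{thm}[{Cox and Krueger \cite[Corollary 4.5]{ck}}] \label{ckthm}
$\IGMP$ follows from the conjunction of these two statements:
\begin{enumerate}
\item trees of height and size $\omega_1$ without uncountable branches are
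special;
\item for all sufficiently large regular $\theta$, stationarily many members of
$P_{\omega_2}(H(\theta))$ are internally unbounded and $\omega_1$-guessing.
\end{enumerate}
\end{thm}

Recall that $\MM$ is the forcing axiom, for $\omega_1$ many dense sets, for
posets which preserve stationary subsets of $\omega_1$.
It implies $\PFA$, and it is consistent relative to a supercompact cardinal
\cite{fms}.
We use it through the following known consequences.

\begin{thm} \label{mmfacts}
Assume $\MM$.
\begin{enumerate}
\item (Open coloring axiom \cite[Chapter 8]{todorcevic}.)
Let $\mathcal X$ be a separable metric space and let
$O \subseteq [\mathcal X]^2$ be open.
Either there is an uncountable $\mathcal Y \subseteq \mathcal X$ with
$[\mathcal Y]^2 \subseteq O$, or $\mathcal X$ is a countable union of sets
$\mathcal X_n$ with $[\mathcal X_n]^2 \cap O = \emptyset$.
\item (Reflection \cite{fms}, \cite[Chapter 37]{jech}.)
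If $\mu \ge \omega_2$ is regular and $S \subseteq P_{\omega_1}(H(\mu))$ is
stationary, then there is a continuous $\in$-chain
$\langle K_\xi : \xi < \omega_1 \rangle$ of elementary substructures of
$H(\mu)$ such that $\{ \xi : K_\xi \in S \}$ is stationary.
\item (\cite[proof of Theorem 2.53]{woodin}.)
Suppose that $\p$ preserves stationary subsets of $\omega_1$, $\chi$ is a
sufficiently large regular cardinal, and $y \in H(\chi)$.
Then there are $N^* \prec H(\chi)$ of size $\omega_1$ with
$\omega_1 \cup \{ \p, y \} \subseteq N^*$, and a filter on $\p \cap N^*$ which
meets every dense subset of $\p$ belonging to $N^*$.
\item (\cite{fms}.) $\rho^{\omega_1} = \rho$ for every regular
$\rho \ge \omega_2$.
\end{enumerate}
\end{thm}

\begin{notation} \label{setup}
From here through Proposition \ref{guess}, we assume $\MM$ and fix the
following objects: a complete c.c.c.\ Boolean algebra $\B$, a regular cardinal
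$\lambda \ge \omega_2$ with $\B \in H(\lambda)$, a regular cardinal
$\theta > 2^\lambda$, the cardinal $\mu := |H(\theta)|^+$, and a sufficiently
large regular cardinal $\chi > 2^{|H(\mu)|}$.
Elementary substructures of $H(\theta)$ are understood to contain $\B$ and
$\lambda$, and those of $H(\mu)$ or $H(\chi)$ to contain $\theta$ as well.
Let $\M$ be the set of countable elementary substructures of $H(\chi)$.
\end{notation}

The letter $G$ always denotes a $V$-generic filter on $\B$.
Sets such as $\M$ and $P_{\omega_2}(\lambda)$ are computed in $V$, even when we
argue in $V[G]$.

For $x \subseteq \lambda$, let $\B^x$ be the set of functions from $x$ into
$\B$.
We regard $\sigma \in \B^x$ as a name for
$\sigma^G := \{ \alpha \in x : \sigma(\alpha) \in G \}$.
Every subset of $x$ in $V[G]$ has such a name.
If $B$ is a set of such names, we write
$$
\bv{\sigma \cap a \in B} := \bigvee_{\tau \in B} \bv{\sigma \cap a = \tau}.
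$$

\begin{definition}
Let $\Names$ be the union of the sets $\B^a$ for $a \in P_{\omega_1}(\lambda)$.
A \emph{slalom} is a function
$A : P_{\omega_1}(\lambda) \to P_{\omega_1}(\Names)$.
\end{definition}

Note that $\B^\lambda$, $\Names$, and all slaloms are members of $H(\theta)$.

We use the following standard facts without comment.
If $M$ is an elementary substructure of $H(\theta)$ or $H(\chi)$, then $M[G]$ is
elementary in the corresponding structure of $V[G]$, and $M[G] \cap V = M$ by
the countable chain condition.
So a nonempty subset of $\lambda$ which belongs to $M[G]$ meets $M$.
If $x \in M$ is a subset of $\lambda$, then the subsets of $x$ in $M[G]$ are
exactly the sets $\sigma^G$ for $\sigma \in M \cap \B^x$.

\section{End Extensions}

We begin with a strong form of Chang's conjecture.
Statements of this kind are well known to follow from reflection (see the
survey \cite{cox}), but we prove the exact version which we need.

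\begin{definition}
For $M$ and $M'$ in $\M$, write $M \sqsubset_W M'$ if:
\begin{enumerate}
\item $W \prec H(\theta)$, $|W| = \omega_1$, and $\omega_1 \subseteq W$;
\item $M \subseteq M'$ and $W \in M'$;
\item $M' \cap W = M \cap H(\theta)$.
\end{enumerate}
Write $M \sqsubseteq M'$ if either $M = M'$ or $M \sqsubset_W M'$ for some $W$.
\end{definition}

A set $W$ as in (1) is a member of $H(\theta)$, and includes each of its own
members of size at most $\omega_1$.
Note also that $M \sqsubset_W M'$ implies $M \ne M'$, since $W \notin W$.

\begin{lemma} \label{basic}
\begin{enumerate}
\item If $M \sqsubseteq M'$ and $X \in M \cap H(\theta)$ has size at most
$\omega_1$, then $M' \cap X = M \cap X$.
In particular, $M' \cap \omega_1 = M \cap \omega_1$.
\item If $M \sqsubset_W M' \sqsubseteq M''$, then $M \sqsubset_W M''$.
\item The union of a countable $\sqsubseteq$-increasing sequence is in $\M$, and
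is a $\sqsubseteq$-upper bound of the sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $M \sqsubset_W M'$, then $X \in W$, and hence $X \subseteq W$.
For (2), apply (1) to $M'$, $M''$, and $X = W$.
(3) follows from (2).
\end{proof}

\begin{proposition} \label{extend}
For all $M \in \M$ and $x \in H(\theta)$, there are $W$ and $M' \in \M$ such
that $x \in W$ and $M \sqsubset_W M'$.
\end{proposition}

Consequently, $W$ can be required to include any given subset of $H(\theta)$ of
size at most $\omega_1$.

\begin{proof}
Every function $F : H(\theta) \to H(\theta)$ belongs to $H(\mu)$.
For a countable $K \prec H(\mu)$, call $W$ \emph{suitable for $K$} if
$W \prec H(\theta)$, $|W| = \omega_1$,
$\omega_1 \cup (K \cap H(\theta)) \subseteq W$, and for every
$F : H(\theta) \to H(\theta)$ in $K$, $F(W) \in W$ implies $F(W) \in K$.
Let $S$ be the set of $K$ for which some member of $H(\theta)$ lies in no set
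suitable for $K$.

We claim that $S$ is nonstationary.
Otherwise, fix a chain $\langle K_\xi : \xi < \omega_1 \rangle$ as in Theorem
\ref{mmfacts}(2).
Let $K^*$ be its union, and let $W := K^* \cap H(\theta)$.
Choose $Q \in \M$ containing the chain such that $K_\nu \in S$, where
$\nu := Q \cap \omega_1$.
Then $W \in Q$ and $Q \cap K^* = K_\nu$.
If $F : H(\theta) \to H(\theta)$ is in $K_\nu$, then $F(W) \in Q$, so
$F(W) \in W$ implies $F(W) \in K_\nu$.
Thus $W$ is suitable for $K_\nu$.
But $K_\nu \in K^* \prec H(\mu)$, so by elementarity some member of
$K^* \cap H(\theta) = W$ lies in no set suitable for $K_\nu$.
This is a contradiction.

Now let $M$ and $x$ be given.
By elementarity, $M$ contains a club disjoint from $S$, so
$M \cap H(\mu) \notin S$.
Fix $W$ which is suitable for $M \cap H(\mu)$ and contains $x$, and let
$$
M' := \{ F(W) : F \in M \text{ is a function with domain } H(\theta) \}.
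$$
The Tarski--Vaught test shows that $M' \in \M$, and clearly
$M \cup \{ W \} \subseteq M'$.
If $F(W) \in W$, where $F \in M$, then we may assume that $F$ maps into
$H(\theta)$, and so $F(W) \in M$ by suitability.
Hence $M' \cap W = M \cap H(\theta)$.
\end{proof}

The next result adapts the usual proof that Chang's conjecture rules out
Kurepa trees.

\begin{proposition} \label{few}
Let $A$ be a slalom, and let $\langle a_\xi : \xi < \omega_1 \rangle$ be a
$\subseteq$-increasing and continuous sequence in $P_{\omega_1}(\lambda)$ with
union $X$.
Then there is $T \subseteq \B^X$ of size at most $\omega_1$ with the following
property.
Whenever $c \in \B$, $\sigma \in \B^X$, and
$$
c \wedge \bv{\sigma \cap a_\xi \in A(a_\xi)} > 0
\quad \text{for all } \xi < \omega_1,
$$
there is $\tau \in T$ such that $c \wedge \bv{\sigma = \tau} > 0$.
\end{proposition}

\begin{proof}
If not, then we can recursively choose pairs $(c_i,\sigma_i)$ for $i < \omega_2$,
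each satisfying the displayed condition, such that $c_i$ forces
$\sigma_i \ne \sigma_j$ whenever $j < i$.
Take a member of $\M$ containing all of these data, and end extend it
$\omega_1$ times, using Proposition \ref{extend} and Lemma \ref{basic}(3).
The union is a model $Y \prec H(\chi)$ for which $\delta := Y \cap \omega_1$ is
countable.
Each step $M \sqsubset_W M'$ adds the new ordinal $W \cap \omega_2$, so
$Y \cap \omega_2$ is uncountable.
Note that $Y \cap X = a_\delta$.

Let $j < i$ be in $Y \cap \omega_2$.
By the countable chain condition, there is a countable $a \subseteq X$ such that
$c_i$ forces $\sigma_i \cap a \ne \sigma_j \cap a$.
We can find $a$ in $Y$, and then $a \subseteq a_\delta$.
So $c_i$ forces $\sigma_i \cap a_\delta \ne \sigma_j \cap a_\delta$.

For each $i \in Y \cap \omega_2$, choose $\tau_i \in A(a_\delta)$ such that
$b_i := c_i \wedge \bv{\sigma_i \cap a_\delta = \tau_i}$ is nonzero.
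Since $A(a_\delta)$ is countable, $\tau_i$ is constant on an uncountable set.
The corresponding conditions $b_i$ form an uncountable antichain, which is
impossible.
\end{proof}

\section{Pairs of End Extensions}

A set which is approximated but not guessed by a model of size $\omega_1$ leaves
the following kind of trace on countable models.

\begin{definition} \label{fresh}
Let $M$ be a countable elementary substructure of $H(\theta)$ or $H(\chi)$.
In $V[G]$, a set $d \subseteq \lambda$ is \emph{$M$-fresh} if:
\begin{enumerate}
\item $d \cap X \in M[G]$ for all $X \in M \cap P_{\omega_2}(\lambda)$;
\item $d \cap M \ne \eta^G \cap M$ for all $\eta \in M \cap \B^\lambda$.
\end{enumerate}
\end{definition}

Let $U(M) := \bigcup (M \cap P_{\omega_2}(\lambda))$, a set which includes
$M \cap \lambda$.
Whether $d$ is $M$-fresh depends only on $M \cap H(\theta)$ and on
$d \cap U(M)$.

We would like to end extend a model in two ways so that no set is fresh for both
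extensions.
The extensions have to be chosen in $V$, whereas the fresh sets live in $V[G]$.
Our method is to extend the two models alternately.
This ensures that a set which is fresh for both is determined, as far as they are
concerned, by its intersection with a fixed countable set.
The possible values of this intersection can then be ruled out one at a time.

\begin{definition}
Let $M \in \M$.
In $V[G]$, a set $\Delta \subseteq \lambda$ \emph{reflects to $M$} if for all
$X \in M \cap P_{\omega_2}(\lambda)$, $\Delta \cap X \ne \emptyset$ implies
$\Delta \cap X \cap M \ne \emptyset$.
\end{definition}

\begin{lemma} \label{reflect}
Suppose that $M \sqsubseteq M'$, and let $\Delta \subseteq \lambda$ be in $V[G]$.
\begin{enumerate}
\item If $\Delta$ reflects to $M'$, then it reflects to $M$.
\item If $\Delta \cap X \in M'[G]$ for all $X \in M \cap P_{\omega_2}(\lambda)$,
then $\Delta$ reflects to $M$.
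\item If $M \sqsubset_W M'$, $\Delta$ reflects to $M'$, and
$\Delta \cap M = \emptyset$, then $\Delta \cap W = \emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both (1) and (2), if $X \in M \cap P_{\omega_2}(\lambda)$ meets $\Delta$, then
$\Delta$ meets $X \cap M'$, which equals $X \cap M$ by Lemma \ref{basic}(1).
For (3), note that $W \cap \lambda \in M'$ and $M' \cap W \subseteq M$.
\end{proof}

\begin{lemma} \label{alternate}
Let $M_0, \ldots, M_{n-1}$ be in $\M$.
Then there are models $M_i' \ne M_i$ with $M_i \sqsubseteq M_i'$, for $i < n$,
such that the following is forced for all $i < k < n$.
If $\Delta$ reflects to $M_i'$ and to $M_k'$, and $\Delta \cap M_i = \emptyset$,
then $\Delta \cap (M_i' \cup M_k') = \emptyset$.
\end{lemma}

\begin{proof}
Let $M_i^0 := M_i$ for all $i < n$.
By recursion on $(m,i) \in \omega \times n$ in the lexicographic order, use
Proposition \ref{extend} to choose $W_i^m$ and $M_i^{m+1}$ such that
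$M_i^m \sqsubset_{W_i^m} M_i^{m+1}$, and $W_i^m$ includes the intersection with
$\lambda$ of every countable model chosen so far.
Let $M_i' := \bigcup_m M_i^m$, so that $M_i^m \sqsubset_{W_i^m} M_i'$ for all $m$.

Let $i < k$ and $\Delta$ be as in the statement.
We have $M_k^m \cap \lambda \subseteq W_i^m$ and
$M_i^{m+1} \cap \lambda \subseteq W_k^m$.
By Lemma \ref{reflect}(3), if $\Delta$ is disjoint from $M_i^m$, then it is
disjoint in turn from $W_i^m$, $M_k^m$, $W_k^m$, and $M_i^{m+1}$.
The conclusion follows by induction on $m$.
\end{proof}

\begin{definition}
Let $a \in P_{\omega_1}(\lambda)$.
A pair $(M^0,M^1)$ of members of $\M$ is an \emph{$a$-pair} if $\B$ forces that
every subset of $\lambda \setminus a$ which reflects to both $M^0$ and $M^1$ is
disjoint from $M^0 \cup M^1$.
We say that $(Q^0,Q^1)$ \emph{extends} $(M^0,M^1)$ if $M^0 \sqsubseteq Q^0$ and
$M^1 \sqsubseteq Q^1$.
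\end{definition}

\begin{lemma} \label{pairs}
\begin{enumerate}
\item If $M \in \M$, then $(M,M)$ is an $(M \cap \lambda)$-pair.
\item The coordinatewise union of a countable increasing sequence of $a$-pairs is
an $a$-pair.
\item Suppose that $(M^0,M^1)$ is an $a$-pair, $M^0 \sqsubseteq Q^0$,
$M^1 \sqsubset_W Q^1$, and $Q^0 \cap \lambda \subseteq W$.
Then some $a$-pair extends $(Q^0,Q^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is trivial, and (2) follows from Lemma \ref{reflect}(1).
For (3), apply Lemma \ref{alternate} to $Q^0$ and $Q^1$, in this order.
Suppose that $\Delta \subseteq \lambda \setminus a$ reflects to both of the
resulting models.
Then it reflects to $M^0$ and $M^1$, so it is disjoint from $M^1$.
Since it reflects to $Q^1$, it is disjoint from $W$, and hence from $Q^0$.
By Lemma \ref{alternate}, it is disjoint from both of the resulting models.
\end{proof}

\begin{definition}
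Let $a \in P_{\omega_1}(\lambda)$ and $\tau \in \B^a$.
In $V[G]$, an $a$-pair \emph{carries} a set $d$ if $d \cap a = \tau^G$ and $d$ is
fresh for both members of the pair.
An $a$-pair is \emph{dead} if no $a$-pair which extends it carries any set.
In $V$, an $a$-pair \emph{kills} $\tau$ if $\B$ forces that it is dead.
\end{definition}

An $a$-pair which extends a dead one is again dead.
The next lemma is the central step of this section.

\begin{lemma} \label{dead}
Fix $a$ and $\tau$ as above.
In $V[G]$, every $a$-pair is extended by a dead $a$-pair.
\end{lemma}

\begin{proof}
In this proof, an \emph{extension} is an $a$-pair which extends $(M^0,M^1)$, where
$(M^0,M^1)$ is a counterexample to the lemma.
Thus every extension can be extended further so as to carry some set.
Replacing $(M^0,M^1)$ if necessary, we may assume that it carries a set $d_0$.

First, we claim:
\begin{enumerate}
\item[(a)] If an extension $(Q^0,Q^1)$ carries $d$, then $d$ and $d_0$ agree on
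$M^0 \cup M^1$.
\end{enumerate}
Indeed, for $i < 2$ and $X \in M^i \cap P_{\omega_2}(\lambda)$, both $d \cap X$
and $d_0 \cap X$ are in $Q^i[G]$.
By Lemma \ref{reflect}(2), the symmetric difference $d \sd d_0$ reflects to $M^0$
and to $M^1$.
It is also disjoint from $a$, so (a) follows from the definition of an $a$-pair.

Secondly, we claim:
\begin{enumerate}
\item[(b)] Suppose that extensions $(Q^0,Q^1)$ and $(R^0,R^1)$ carry $d$ and $d'$
respectively, and that $M^i \sqsubset_W Q^i \sqsubseteq R^i$ for some $i < 2$.
Then $d$ and $d'$ agree on $W$.
\end{enumerate}
Since $W \cap \lambda \in Q^i \subseteq R^i$, the set $(d \sd d') \cap W$ is in
$R^i[G]$.
If it is nonempty, then it meets $R^i \cap W \subseteq M^i$, contrary to (a).

Call $(W,d)$ a \emph{probe} if there is an extension $(Q^0,Q^1)$ which carries $d$
and satisfies $M^0 \sqsubset_W Q^0$.
Every $x \in H(\theta)^V$ belongs to the first coordinate of a probe.
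To see this, use Proposition \ref{extend} to get $M^0 \sqsubset_W Q^0$ with
$x \in W$, and then $M^1 \sqsubset_{W^*} Q^1$ with
$Q^0 \cap \lambda \subseteq W^*$.
By Lemma \ref{pairs}(3), $(Q^0,Q^1)$ extends to an $a$-pair, and so to one which
carries a set.

Thirdly, we claim:
\begin{enumerate}
\item[(c)] If $(W,d)$ and $(W',d')$ are probes, then $d$ and $d'$ agree on
$W \cap W'$.
\end{enumerate}
Let $(Q^0,Q^1)$ and $(R^0,R^1)$ witness that these are probes.
Choose $W^*$ and $M^*$ such that $M^1 \sqsubset_{W^*} M^*$ and
$$
\lambda \cap (Q^0 \cup R^0 \cup W \cup W') \subseteq W^*.
$$
By Lemma \ref{pairs}(3), $(Q^0,M^*)$ extends to an $a$-pair $(S^0,S^1)$, and we can
choose it so that it carries a set $d_1$.
We still have $M^1 \sqsubset_{W^*} S^1$.
So for the same reason, $(R^0,S^1)$ extends to an $a$-pair $(T^0,T^1)$ which
carries a set $d_2$.
Now apply (b) three times.
Since $M^0 \sqsubset_W Q^0 \sqsubseteq S^0$, the sets $d$ and $d_1$ agree on $W$.
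Since $M^1 \sqsubset_{W^*} S^1 \sqsubseteq T^1$, the sets $d_1$ and $d_2$ agree on
$W^*$.
Since $M^0 \sqsubset_{W'} R^0 \sqsubseteq T^0$, the sets $d'$ and $d_2$ agree on
$W'$.
This proves (c).

By (c), there is $h \subseteq \lambda$ in $V[G]$ such that $h \cap W = d \cap W$ for
every probe $(W,d)$.
Fix $\eta \in \B^\lambda$ with $\eta^G = h$.
Choose a probe $(W,d)$ with $\eta \in W$, witnessed by $(Q^0,Q^1)$.
Then $\eta$ is a member of $W \cap \B^\lambda$ which satisfies
$\eta^G \cap W = d \cap W$.
The parameters $W$, $G$, and $d \cap W$ are in $Q^0[G]$, so by elementarity there
is a name $\eta'$ with the same properties in $Q^0[G]$.
Then $\eta' \in Q^0 \cap W \subseteq M^0$.
As $M^0 \cap \lambda \subseteq W$, (a) gives
$$
(\eta')^G \cap M^0 = d \cap M^0 = d_0 \cap M^0.
$$
This contradicts the fact that $d_0$ is $M^0$-fresh.
\end{proof}

We return to the ground model by the argument of Easton's lemma.

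\begin{proposition} \label{kill}
Let $a \in P_{\omega_1}(\lambda)$, and let $B \subseteq \B^a$ be countable.
Then every $a$-pair is extended by an $a$-pair which kills every member of $B$.
\end{proposition}

\begin{proof}
By Lemma \ref{pairs}(2), it is enough to treat a single name $\tau$.
Starting above the given pair, we build an increasing sequence of $a$-pairs
$\pi_\xi$ and an antichain of conditions $b_\xi$, such that $b_\xi$ forces that
$\pi_\xi$ is dead.
Suppose that $\xi$ is countable and $\{ b_\zeta : \zeta < \xi \}$ is not a maximal
antichain.
By Lemma \ref{pairs}(2), some $a$-pair extends all of the earlier pairs.
By Lemma \ref{dead}, there are an $a$-pair $\pi_\xi$ extending it and a nonzero
$b_\xi$, incompatible with every earlier $b_\zeta$, which forces that $\pi_\xi$ is
dead.
Since $\B$ is c.c.c., the antichain becomes maximal at a countable stage.
The union of the pairs constructed up to that stage kills $\tau$.
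\end{proof}

\section{Good Models}

\begin{definition} \label{good}
A countable $K \prec H(\theta)$ is \emph{good} if there is
$a \in P_{\omega_1}(\lambda)$ such that for every slalom $A \in K$ and every
$\tau \in A(a)$, $\B$ forces that there is no $K$-fresh set $d$ with
$d \cap a = \tau$.
\end{definition}

The set $a$ is not required to be in $K$.
The goal of this section is the following result.

\begin{thm} \label{manygood}
For every $M \in \M$, there is $M' \in \M$ such that $M \sqsubseteq M'$ and
$M' \cap H(\theta)$ is good.
\end{thm}

\begin{proof}
We construct models $M_s \in \M$ for $s \in 2^{<\omega}$.
If $s$ and $t$ are distinct binary sequences of the same length, finite or
infinite, and $r$ is their longest common initial segment, then we write
$a(s,t) := M_r \cap \lambda$.
The models will satisfy:
\begin{enumerate}
\item $M_\emptyset = M$, and $M_s \sqsubseteq M_t$ and $M_s \ne M_t$ whenever $s$
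is a proper initial segment of $t$;
\item for distinct $s, t \in 2^n$, $(M_s,M_t)$ is an $a(s,t)$-pair;
\item for distinct $s, t \in 2^{n+1}$, the pair $(M_s,M_t)$ kills
$\eta \restriction a(s,t)$ whenever $\eta \in M_{s \restriction n} \cap \B^X$ and
$a(s,t) \subseteq X \subseteq \lambda$.
\end{enumerate}

Suppose that level $n$ has been constructed.
For $s \in 2^{n+1}$, provisionally let $M_s := M_{s \restriction n}$.
Then (2) holds at level $n+1$, by Lemma \ref{pairs}(1) and the inductive hypothesis.
We now go through the finitely many pairs $(s,t)$ of distinct members of $2^{n+1}$,
and for each of them we extend the provisional models in two steps.
First, use Proposition \ref{kill} to extend $(M_s,M_t)$ to an $a(s,t)$-pair which
kills the countably many names listed in (3).
Then apply Lemma \ref{alternate} to all of the current models at level $n+1$,
enumerated so that $s$ and $t$ come last.

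We check that (2) holds again after the second step.
Suppose that $u$ precedes $v$ in the enumeration, and that
$\Delta \subseteq \lambda \setminus a(u,v)$ reflects to the new models at $u$ and
$v$.
By Lemma \ref{alternate}, it suffices to show that $\Delta$ is disjoint from the
model which stood at $u$ between the two steps.
If $u \in \{ s, t \}$, then $\{ u, v \} = \{ s, t \}$, and the first step produced
an $a(s,t)$-pair.
If $u \notin \{ s, t \}$, then the first step did not change the model at $u$, and
before that step the models at $u$ and $v$ formed an $a(u,v)$-pair.
In both cases we are done by Lemma \ref{reflect}(1).
Killing is preserved when an $a(s,t)$-pair is extended to another, so (1)--(3) hold
once all pairs $(s,t)$ have been treated.

For $x \in 2^\omega$, let $M_x := \bigcup_n M_{x \restriction n}$.

\begin{claim} \label{nocommon}
If $x \ne y$, then $\B$ forces that no set is both $M_x$-fresh and $M_y$-fresh.
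\end{claim}

\begin{proof}
Suppose that $d \in V[G]$ is such a set.
Let $r$ be the longest common initial segment of $x$ and $y$, and let
$a := a(x,y)$.
By (1), $M_r \sqsubset_W M_x$ for some $W$.
Then $X := W \cap \lambda$ is in $M_x$ and includes $a$.
Since $d$ is $M_x$-fresh, $d \cap X = \eta^G$ for some $\eta \in M_x \cap \B^X$.
Fix $n \ge |r|$ with $\eta \in M_{x \restriction n}$.
By (3), the pair $(M_{x \restriction (n+1)},M_{y \restriction (n+1)})$ kills
$\eta \restriction a$.
But $(M_x,M_y)$ extends this pair, is an $a$-pair by Lemma \ref{pairs}(2), and
carries $d$.
This is a contradiction.
\end{proof}

Fix $M^* \in \M$ which includes $M_s$ for every $s \in 2^{<\omega}$, and let
$a^* := M^* \cap \lambda$.
For $x \in 2^\omega$ and $\tau \in \Names$, let $b(x,\tau)$ be the Boolean value of
the statement that there is an $M_x$-fresh set $d$ with $d \cap a^* = \tau$.

\begin{claim} \label{disjoint}
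If $x \ne y$, then $b(x,\tau) \wedge b(y,\tau) = 0$.
\end{claim}

\begin{proof}
Otherwise, in some $V[G]$ there are an $M_x$-fresh set $d$ and an $M_y$-fresh set
$d'$ which agree on $a^*$.
Let $X \in M_x$ and $Y \in M_y$ be members of $P_{\omega_2}(\lambda)$.
Since $d \cap X$ and $d' \cap Y$ are in $M^*[G]$, so is
$(d \sd d') \cap X \cap Y$.
This set does not meet $M^*$, so it is empty.
Hence $d$ and $d'$ agree on $U(M_x) \cap U(M_y)$.
It follows that $(d \cap U(M_x)) \cup (d' \cap U(M_y))$ agrees with $d$ on $U(M_x)$
and with $d'$ on $U(M_y)$.
So it is fresh for both models, contrary to Claim \ref{nocommon}.
\end{proof}

Let $B$ be the union of the sets $A(a^*)$ over all slaloms $A \in M^*$.
Then $B$ is countable.
By Claim \ref{disjoint} and the countable chain condition, for each $\tau \in B$
there are only countably many $x$ with $b(x,\tau) > 0$.
Fix $x \in 2^\omega$ such that $b(x,\tau) = 0$ for all $\tau \in B$.
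Then $M \sqsubseteq M_x$, and $a^*$ witnesses that $M_x \cap H(\theta)$ is good.
\end{proof}

\section{A Chain of Good Models}

In this section we obtain a continuous $\in$-chain of good models with a further
property, which is described in terms of the following notions.

\begin{definition}
A \emph{test} is a set
$R \subseteq P_{\omega_1}(\lambda) \times P_{\omega_1}(\Names)$ such that
$(a,B) \in R$ and $B \subseteq B' \in P_{\omega_1}(\Names)$ imply $(a,B') \in R$.
Let $K \prec H(\theta)$ be countable.
We say that $x$ \emph{settles $R$ in $K$} if $x \in K$ and one of the following
holds:
\begin{enumerate}
\item $x \in P_{\omega_1}(\lambda)$ and $(x,K \cap \Names) \notin R$;
\item $x$ is a slalom, and $(a,x(a)) \in R$ for all
$a \in K \cap P_{\omega_1}(\lambda)$.
\end{enumerate}
If there is such an $x$, then $R$ is \emph{settled in $K$}.
\end{definition}

Every test is a member of $H(\theta)$.
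Being settled is an open condition, in the following sense: if $x$ settles $R$ in
$K$ and $x \in K' \subseteq K$, where $K' \prec H(\theta)$, then $x$ settles $R$ in
$K'$.

\begin{lemma} \label{settle}
Let $M \in \M$, and let $E \in M$ be a club of countable elementary substructures
of $H(\theta)$.
Let $R_0, \ldots, R_{n-1}$ be tests, which need not belong to $M$.
Then there is $K \in E \cap M$ in which every $R_i$ is settled.
\end{lemma}

\begin{proof}
We argue by induction on $n$, for all $E$ simultaneously.
The case $n = 0$ is trivial.
Let $R_0, \ldots, R_n$ be given.
Fix in $M$ a function $F : H(\theta) \to E$ such that $y \in F(y)$ for all $y$, and
let $E'$ be the club of countable elementary substructures of $(H(\theta),\in,F)$.
By the inductive hypothesis, there are $K' \in E' \cap M$ and
$y = (x_0,\ldots,x_{n-1})$ such that $x_i$ settles $R_i$ in $K'$ for each $i < n$.

Define a slalom $A$ by letting $A(a) := F((y,a)) \cap \Names$.
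By elementarity, $A \in K'$.
If $A$ settles $R_n$ in $K'$, let $K := F((y,A))$.
Otherwise there is $a \in K' \cap P_{\omega_1}(\lambda)$ with $(a,A(a)) \notin R_n$,
and we let $K := F((y,a))$.
In both cases $K \in E \cap K'$, so $K \in M$ and $K \subseteq K'$.
By openness, $x_i$ settles $R_i$ in $K$ for $i < n$.
In the first case $A$ settles $R_n$ in $K$, and in the second case $a$ does.
\end{proof}

We now define a forcing poset.
Its conditions are finite chains of models, decorated as in Neeman \cite{neeman},
together with finitely many promises.

\begin{definition}
Let $\p$ consist of the pairs $p = (f_p,t_p)$ such that:
\begin{enumerate}
\item $f_p$ is a function whose domain is a finite chain
$K_0 \in K_1 \in \cdots \in K_n$, where $K_0 = \emptyset$ and $K_1, \ldots, K_n$
are good;
\item each $f_p(K_i)$ is a finite subset of $H(\theta)$, and
$f_p(K_i) \subseteq K_{i+1}$ for $i < n$;
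\item $t_p$ is a finite set of pairs $(K,R)$, where $K$ is a nonempty member of
$\dom(f_p)$ and $R$ is a test.
\end{enumerate}
Let $q \le p$ if $\dom(f_p) \subseteq \dom(f_q)$, $f_p(K) \subseteq f_q(K)$ for all
$K \in \dom(f_p)$, $t_p \subseteq t_q$, and the following holds.
\begin{enumerate}
\item[$(*)$] Suppose that $(K,R) \in t_p$, $K^-$ is the predecessor of $K$ in
$\dom(f_p)$, and $K' \in \dom(f_q)$ satisfies $K^- \in K' \in K$.
Then for some $K'' \in \dom(f_q) \cap K'$, a member of $f_q(K'')$ settles $R$ in
$K'$.
\end{enumerate}
\end{definition}

Note that $\p \subseteq H(\theta)$, and that a test attached to a model need not
belong to the later models of the condition.

\begin{lemma}
The ordering of $\p$ is transitive.
\end{lemma}

\begin{proof}
Suppose that $r \le q \le p$.
Let $(K,R) \in t_p$, let $K^-$ be as in $(*)$, and let $K' \in \dom(f_r)$ satisfy
$K^- \in K' \in K$.
If $K' \in \dom(f_q)$, then we are done since $q \le p$.
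Otherwise, let $J$ be the least member of $\dom(f_q)$ above $K'$.
If $J = K$, then we are done since $(K,R) \in t_q$ and $r \le q$.
If $J \in K$, then since $q \le p$, there are $K'' \in \dom(f_q) \cap J$ and
$x \in f_q(K'')$ such that $x$ settles $R$ in $J$.
By the choice of $J$, $K'' \in K'$.
So $x \in f_r(K'') \subseteq K' \subseteq J$, and $x$ settles $R$ in $K'$ by
openness.
\end{proof}

\begin{lemma} \label{generic}
Suppose that $M \in \M$, $\p \in M$, and $K := M \cap H(\theta)$ is in
$\dom(f_p)$.
Then $p$ is $(M,\p)$-generic.
\end{lemma}

\begin{proof}
Let $D \in M$ be dense, and let $q \le p$ be in $D$.
We will find a member of $D \cap M$ which is compatible with $q$.
Let $e$ be the restriction of $f_q$ to $\dom(f_q) \cap K$, and let $K^-$ be the
largest member of $\dom(e)$.
Note that $e \in K$.
Let $D'$ be the set of $r \in D$ such that $e \subseteq f_r$ and $\dom(e)$ is a
proper initial segment of $\dom(f_r)$.
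For $r \in D'$, let $K_r$ be the successor of $K^-$ in $\dom(f_r)$.

We have $D' \in M$, $q \in D'$, and $K_q = K$.
So for every $y \in M \cap H(\theta)$ there is $r \in D'$ with $y \in K_r$.
By elementarity, the same is true for every $y \in H(\theta)$.
Let $E \in M$ be the club of countable $J \prec H(\theta)$ such that for every
$y \in J$, there is $r \in D' \cap J$ with $y \in K_r$.

Let $R_0, \ldots, R_{n-1}$ list the tests $R$ with $(K,R) \in t_q$.
By Lemma \ref{settle}, there are $J \in E \cap M$ and $x_0, \ldots, x_{n-1}$ such
that $x_i$ settles $R_i$ in $J$.
Choose $r \in D' \cap J$ with $(x_0,\ldots,x_{n-1}) \in K_r$.
Then $r \in D \cap M$.

Define $s$ as follows.
Let $t_s := t_q \cup t_r$, and let $f_s$ be obtained from $f_q \cup f_r$ by adding
$x_0, \ldots, x_{n-1}$ to its value at $K^-$.
Since $r \in K$ and each $x_i$ is in $K_r$, $s$ is a condition.
We have $s \le r$, because all of the models of $s$ which are not in $r$ lie above
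those of $r$.
The models of $s$ which are not in $q$ all lie between $K^-$ and $K$.
Each of them includes $K_r$ and is included in $J$, so by openness $x_i$ settles
$R_i$ in it.
As $x_i \in f_s(K^-)$, it follows that $s \le q$.
\end{proof}

\begin{corollary}
The poset $\p$ preserves stationary subsets of $\omega_1$.
\end{corollary}

\begin{proof}
Let $S \subseteq \omega_1$ be stationary, let $p \in \p$, and let $\dot C$ be a nice
name for a club subset of $\omega_1$.
Choose $M \in \M$ containing $\p$, $p$, and $\dot C$, with $M \cap \omega_1 \in S$.
By Theorem \ref{manygood} and Lemma \ref{basic}(1), we may assume that
$M \cap H(\theta)$ is good.
Extend $p$ by placing this model at the top of $\dom(f_p)$, with value
$\emptyset$.
By Lemma \ref{generic}, the resulting condition forces that
$M \cap \omega_1 \in \dot C$.
\end{proof}

\begin{proposition} \label{chain}
For every $y \in H(\theta)$, there is a continuous $\in$-chain
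$\langle N_\xi : \xi < \omega_1 \rangle$ of good models, whose union $N$ contains
$y$, with the following property.
For every test $R \in N$ and every limit ordinal $\nu < \omega_1$, $R$ is settled in
$N_\xi$ for all sufficiently large $\xi < \nu$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{mmfacts}(3) to get a model $N^* \prec H(\chi)$ and a filter $g$.
Let $N := N^* \cap H(\theta)$, and let $\mathcal C$ be the set of nonempty $K$ such
that $K \in \dom(f_p)$ for some $p \in g$.
Then $\mathcal C$ is well-ordered by $\in$, and its members are both elements and
subsets of $N$.

By Theorem \ref{manygood}, any condition can be extended by placing at the top a good
model which contains a prescribed member of $H(\theta)$.
So $\bigcup \mathcal C = N$.
Since $N$ is uncountable and the members of $\mathcal C$ are countable, $\mathcal C$
has order type $\omega_1$.
Let $\langle N_\xi : \xi < \omega_1 \rangle$ be its increasing enumeration.

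Let $\nu$ be a limit ordinal, and fix $p \in g$ with $N_\nu \in \dom(f_p)$.
Given $x \in N_\nu$, any $q \le p$ can be extended by adding $x$ to the value of $f_q$
at the predecessor of $N_\nu$.
So there are $q \in g$ and $K \in \dom(f_q) \cap N_\nu$ with $x \in f_q(K)$.
Then $x \in N_\xi$ for any $\xi < \nu$ with $K \in N_\xi$.
This proves that the chain is continuous.

Finally, given a test $R \in N$, any $q \le p$ can be extended by adding $(N_\nu,R)$
to $t_q$.
So there is $q \in g$ with $(N_\nu,R) \in t_q$.
Let $K^-$ be the predecessor of $N_\nu$ in $\dom(f_q)$.
If $\xi < \nu$ and $K^- \in N_\xi$, then $N_\xi \in \dom(f_r)$ for some $r \le q$ in
$g$, and $R$ is settled in $N_\xi$ by $(*)$.
\end{proof}

\section{$\mathsf{GMP}$ in C.C.C.\ Extensions}

We will show that the union $N$ of a chain as in Proposition \ref{chain} is guessing
in $V[G]$.
The remaining obstacle is that $N \cap \B$ need not be a regular subalgebra of $\B$,
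so a condition may have no reduction to $N$.
The next lemma provides a substitute.
Its proof uses the open coloring which is familiar from the study of gaps
\cite[Chapter 8]{todorcevic}.

\begin{lemma} \label{oca}
Let $Z \subseteq \B$ be countable.
Then there is a countable family $\mathcal L$ of subsets of $Z$ such that for every
nonzero $c \in \B$, some $L \in \mathcal L$ satisfies
$$
\{ z \in Z : c \le z \} \subseteq L \subseteq \{ z \in Z : c \wedge z > 0 \}.
$$
\end{lemma}

\begin{proof}
For nonzero $c$, let $I_c := \{ z \in Z : c \le z \}$ and
$J_c := \{ z \in Z : c \wedge z = 0 \}$.
These sets are disjoint.
Let $\mathcal X$ be the set of all pairs $(I_c,J_c)$, viewed as a subspace of
$2^Z \times 2^Z$.
Put $\{ (I,J), (I',J') \}$ into $O$ if $I$ meets $J'$ or $I'$ meets $J$.
Then $O$ is open.
If $\{ (I_c,J_c), (I_{c'},J_{c'}) \} \in O$, then $c \wedge c' = 0$.
Since $\B$ is c.c.c., the first alternative of Theorem \ref{mmfacts}(1) fails.
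So $\mathcal X = \bigcup_n \mathcal X_n$, where $[\mathcal X_n]^2 \cap O = \emptyset$.
Let $L_n := \bigcup \{ I : (I,J) \in \mathcal X_n \}$.
If $(I_c,J_c) \in \mathcal X_n$, then $I_c \subseteq L_n$ and
$L_n \cap J_c = \emptyset$.
\end{proof}

For the next two results, fix a chain $\langle N_\xi : \xi < \omega_1 \rangle$ with
union $N$ as in Proposition \ref{chain}.
Then $N \prec H(\theta)$ and $\omega_1 \subseteq N$.

\begin{lemma} \label{cover}
Let $\dot d \in \B^\lambda$, and let $c > 0$ force that $\dot d \cap a \in N[\dot G]$
for all $a \in N \cap P_{\omega_1}(\lambda)$.
Then there is a slalom $A \in N$ such that
$$
c \wedge \bv{\dot d \cap a \in A(a)} > 0
\quad \text{for all } a \in N \cap P_{\omega_1}(\lambda).
$$
\end{lemma}

\begin{proof}
Suppose not.
By the countable chain condition, for each $a \in N \cap P_{\omega_1}(\lambda)$ there
is a countable $B \subseteq N \cap \Names$ with $c \le \bv{\dot d \cap a \in B}$.
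Closing off, we obtain a club $C \subseteq \omega_1$ such that for all $\xi \in C$:
\begin{enumerate}
\item[(a)] $c \le \bv{\dot d \cap a \in N_\xi \cap \Names}$ for all
$a \in N_\xi \cap P_{\omega_1}(\lambda)$;
\item[(b)] for every slalom $A \in N_\xi$, there is
$a \in N_\xi \cap P_{\omega_1}(\lambda)$ with
$c \wedge \bv{\dot d \cap a \in A(a)} = 0$.
\end{enumerate}

Let $\nu$ be a limit point of $C$, and let $a^* := N_\nu \cap \lambda$.
Since $a^* \in N$, there are a nonzero $c' \le c$ and $\sigma \in N \cap \B^{a^*}$ such
that $c'$ forces $\dot d \cap a^* = \sigma$.
For $(a,B) \in P_{\omega_1}(\lambda) \times P_{\omega_1}(\Names)$, let
$z(a,B) := \bv{\sigma \cap a \in B}$.
If $a \in N_\nu$, then $a \subseteq a^*$, and therefore
$$
c' \wedge z(a,B) = c' \wedge \bv{\dot d \cap a \in B}.
$$

Let $Z := \{ z(a,B) : (a,B) \in N_\nu \}$, which is a countable member of $N$.
By elementarity, there is a family $\mathcal L \in N$ as in Lemma \ref{oca} for $Z$.
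As $\mathcal L$ is countable, $\mathcal L \subseteq N$.
Fix $L \in \mathcal L$ which satisfies the conclusion of that lemma for $c'$.
Although $c'$ may not be in $N$, the set $L$ is, and hence so is the test
$$
R := \{ (a,B) : z \le z(a,B) \text{ for some } z \in L \}.
$$
By the choice of $L$, for all $(a,B) \in N_\nu$ we have
$$
c' \le \bv{\dot d \cap a \in B} \implies (a,B) \in R \implies
c' \wedge \bv{\dot d \cap a \in B} > 0.
$$

By Proposition \ref{chain}, there are $\xi \in C \cap \nu$ and $x$ such that $x$
settles $R$ in $N_\xi$.
If $x \in P_{\omega_1}(\lambda)$ and $(x,N_\xi \cap \Names) \notin R$, then the first
implication contradicts (a).
If $x$ is a slalom with $(a,x(a)) \in R$ for all
$a \in N_\xi \cap P_{\omega_1}(\lambda)$, then the second implication contradicts (b).
\end{proof}

\begin{proposition} \label{guess}
In $V[G]$, suppose that $d \subseteq N \cap \lambda$, and that $d \cap a \in N[G]$ for
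all $a \in N \cap P_{\omega_1}(\lambda)$.
Then $d = \eta^G \cap N$ for some $\eta \in N \cap \B^\lambda$.
\end{proposition}

\begin{proof}
Suppose that $c > 0$ forces that $\dot d \in \B^\lambda$ names a counterexample.

We first show that for every $X \in N \cap P_{\omega_2}(\lambda)$, $c$ forces
$\dot d \cap X \in N[\dot G]$.
Let $c' \le c$ be nonzero, and let $A \in N$ be the slalom given by Lemma \ref{cover}
for $c'$.
Choose in $N$ a $\subseteq$-increasing and continuous sequence
$\langle a_\xi : \xi < \omega_1 \rangle$ of countable sets with union $X$.
By elementarity, there is a set $T \in N$ as in Proposition \ref{few}.
Since $\omega_1 \subseteq N$, we have $T \subseteq N$, and $a_\xi \in N$ for all $\xi$.
So Proposition \ref{few} applies to $c'$ and $\dot d \restriction X$, and gives
$\tau \in N$ with $c' \wedge \bv{\dot d \cap X = \tau} > 0$.
As $c'$ was arbitrary, the assertion follows.

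By the countable chain condition, for each $X \in N \cap P_{\omega_2}(\lambda)$ there
is $\xi < \omega_1$ such that $c$ forces $\dot d \cap X \in N_\xi[\dot G]$.
Similarly, for each $\eta \in N \cap \B^\lambda$ there is $\xi < \omega_1$ such that
$c$ forces $\dot d \cap N_\xi \ne \eta \cap N_\xi$.
Closing off, we see that for club many $\nu < \omega_1$, $c$ forces that $\dot d$ is
$N_\nu$-fresh.

Let $A \in N$ be the slalom given by Lemma \ref{cover} for $c$, and fix $\nu$ as above
with $A \in N_\nu$.
The model $N_\nu$ is good and belongs to $N$.
Definition \ref{good} is expressible in $H(\theta)$, so some $a \in N$ witnesses that
$N_\nu$ is good.
Then $c \wedge \bv{\dot d \cap a \in A(a)} = 0$, contrary to the choice of $A$.
\end{proof}

\begin{thm} \label{main}
Assume $\MM$.
Then every c.c.c.\ forcing poset forces that for all sufficiently large regular
$\lambda$, stationarily many members of $P_{\omega_2}(H(\lambda))$ are internally
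unbounded and $\omega_1$-guessing.
In particular, every c.c.c.\ forcing poset forces $\GMP$.
\end{thm}

\begin{proof}
Let $\B$ be the Boolean completion of the poset, let $\lambda \ge \omega_2$ be regular
with $\B \in H(\lambda)$, and choose $\theta$, $\mu$, and $\chi$ as in Notation
\ref{setup}.
Let $G$ be generic, and write $H := H(\lambda)^{V[G]}$.
Consider a function $F : H^{<\omega} \to H$ in $V[G]$.
It has a name $\dot F \in H(\theta)^V$.
In $V$, fix a chain $\langle N_\xi : \xi < \omega_1 \rangle$ as in Proposition
\ref{chain} whose union $N$ contains $\dot F$.

Let $N' := N[G] \cap H$.
Then $N' \prec H$, $N'$ has size $\omega_1$, $\omega_1 \subseteq N'$, and $N'$ is closed
under $F$.
Also $N'$ is the increasing union of the countable sets $N_\xi[G] \cap H$, each of which
belongs to $N'$.
So $N'$ is internally unbounded.

Let $d$ be a bounded subset of $N' \cap On = N \cap \lambda$ which is countably
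approximated by $N'$, and fix $\gamma \in N \cap \lambda$ with $d \subseteq \gamma$.
Every $a \in N \cap P_{\omega_1}(\lambda)$ is a countable member of $N'$, so
$d \cap a \in N[G]$.
By Proposition \ref{guess}, $d = \eta^G \cap N$ for some $\eta \in N \cap \B^\lambda$.
Then $e := \eta^G \cap \gamma$ is in $N'$, and $d = e \cap N'$.
Thus $N'$ is $\omega_1$-guessing.
\end{proof}

\begin{corollary}
Assume $\MM$.
Then in every c.c.c.\ forcing extension there are no $\omega_2$-Aronszajn trees, there
are no weak Kurepa trees, and the approachability property $\textsf{AP}_{\omega_1}$
fails.
\end{corollary}

\begin{proof}
All three statements follow from $\GMP$; see \cite[Proposition 2.6 and Theorems 2.7 and
2.8]{ck}.
\end{proof}

\section{$\mathsf{IGMP}$ and the Continuum}

Over a model of $\MM$, the task of forcing $\IGMP$ with a c.c.c.\ poset now reduces to
specializing trees, and no analysis of quotients is needed.

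\begin{corollary} \label{igmp}
Assume $\MM$.
Let $\q$ be a c.c.c.\ poset which forces that trees of height and size $\omega_1$
without uncountable branches are special.
Then $\q$ forces $\IGMP$.
\end{corollary}

\begin{proof}
Combine Theorems \ref{ckthm} and \ref{main}.
\end{proof}

We quote two sources of such posets.
By Baumgartner, Malitz, and Reinhardt \cite{bmr}, $\MA_{\omega_1}$ implies that trees of
height and size $\omega_1$ without uncountable branches are special.
By Laver \cite{laver}, if $\MA_{\omega_1}$ holds, then every measure algebra forces the
same statement (see also \cite[Theorem C]{ls1}).

\begin{thm} \label{continuum}
Assume $\MM$, and let $\kappa \ge \omega_2$ be a cardinal of uncountable cofinality.
\begin{enumerate}
\item The measure algebra for adding $\kappa$ many random reals forces $\IGMP$ and
$2^\omega = \kappa$.
\item If $\kappa$ is regular and $2^{<\kappa} = \kappa$, then there is a c.c.c.\ poset
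which forces $\IGMP$, $\MA$, and $2^\omega = \kappa$.
\end{enumerate}
In both models, $\GMP$ holds in every further c.c.c.\ forcing extension.
\end{thm}

\begin{proof}
(1) Every countable subset of $\kappa$ is bounded, and by Theorem \ref{mmfacts}(4),
$|\alpha|^\omega \le \kappa$ for all $\alpha < \kappa$.
So $\kappa^\omega = \kappa$, and the measure algebra forces $2^\omega = \kappa$.
Since $\MM$ implies $\MA_{\omega_1}$, Laver's theorem and Corollary \ref{igmp} show that
it forces $\IGMP$.

(2) The iteration of Solovay and Tennenbaum \cite{st} is c.c.c.\ and forces $\MA$ and
$2^\omega = \kappa$.
In particular it forces $\MA_{\omega_1}$, so Corollary \ref{igmp} applies.

The last statement follows from Theorem \ref{main}, because a two step iteration of
c.c.c.\ posets is c.c.c.
\end{proof}

If we start from a supercompact cardinal and $\textsf{GCH}$, then the model of $\MM$
constructed in \cite{fms} satisfies $2^\rho = \rho^+$ for all $\rho \ge \omega_1$.
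In that model, (2) applies to every regular $\kappa \ge \omega_2$.
Neither range in Theorem \ref{continuum} can be enlarged.
For $\IGMP$ implies that $\textsf{CH}$ fails \cite[Section 2]{ck}, the cofinality of
$2^\omega$ is always uncountable, and $\MA$ implies that $2^\omega$ is regular.

\bigskip

Two questions remain which we have not been able to answer.

\begin{enumerate}
\item Does $\PFA$ imply that every c.c.c.\ poset forces $\GMP$, or at least the tree
property at $\omega_2$ (compare \cite{hls})?
Our proof goes beyond $\PFA$ in Proposition \ref{extend}, and in arranging that the
models of the chain in Proposition \ref{chain} are good.
\item Is a weakly compact cardinal enough to make the tree property at $\omega_2$
indestructible by c.c.c.\ forcing?
\end{enumerate}

\end{document}
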